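\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Absolutely continuous spectrum of Stark operators]
{A short proof of the stability of the absolutely continuous spectrum of Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kiselev's theorem that the absolutely continuous spectrum of the one-dimensional Stark operator survives perturbations of size $O(x^{-\frac13-\epsilon})$, including the explicit set of energies that carries no singular spectrum. The proof rests on one identity for a modified energy of the solutions. The same variables dispose in a few lines of bounded perturbations with a bounded, H\"older continuous derivative.
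\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

The operator $H_q=-d^2/dx^2-x+q(x)$ on the line is the Hamiltonian of a charge moving in a uniform field and an additional potential $q$. For $q=0$ its spectrum is purely absolutely continuous and covers the real axis. Kiselev \cite{Ki} proved that the absolutely continuous spectrum still covers the axis if $|q(x)|\le C(1+|x|)^{-\frac13-\epsilon}$. He also described, through a Fourier transform built from $q$, a set of full measure that carries no singular spectrum. Exceptional energies do occur: Naboko and Pushnitski \cite{NP} constructed potentials in this class with a dense set of eigenvalues.

The proof in \cite{Ki} uses the Liouville and Pr\"ufer transformations. The Pr\"ufer angle, which solves a nonlinear equation, is split into two parts, oscillatory integrals containing it are estimated, and the amplitude is then controlled by two successive integrations by parts. The decay condition was later weakened. Christ and Kiselev \cite{CK} treated $q(x^2)\in L^p$, $1\le p<2$, by multilinear expansions and maximal estimates, and showed that the critical power is $\frac14$. Killip \cite{Kil} reached $q(x^2)\in L^2$ by developing the trace formula method of \cite{DK}. We do not recover these results. They require considerably more machinery, and their conclusions hold for almost every energy rather than on Kiselev's explicit set.

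In the first part of this paper we prove the whole of Kiselev's theorem, after correcting the constants in the printed formula for that set. We never introduce an angle. A linear substitution turns the eigenfunction equation into $z'=a\bar z$, up to an integrable error, with the spectral parameter entering $a$ only through a factor $e^{i\lambda y}$. If $A'=-a$, solutions of $z'=a\bar z$ satisfy
\[
\bigl((1+2|A|^2)|z|^2+2\Re(\bar Az^2)\bigr)'=4|A|^2\Re(\bar az^2),
\]
and the quadratic form on the left is always positive definite. This identity replaces all the analysis of the Pr\"ufer system. What remains is to check that $aA^2$ is integrable. For almost every $\lambda$ Plancherel's theorem suffices, and on the explicit set one bound for the Dirichlet kernel does.

Several ingredients are borrowed. The control quantity $aA^2$ and the use of subordinacy theory come from \cite{Ki}, and the Dirichlet kernel bound from \cite{Ki1}. The substitution is of the usual WKB type; compare \cite[Section 3]{CK}. The quadratic form is a polynomial substitute for the Harris--Lutz transformation \cite{HL}, which was applied to slowly decaying potentials in \cite{Ki1,Ki2}. Apart from textbook facts, the proofs of the theorems quote only the subordinacy theorem.

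The second part concerns smooth perturbations that need not decay. Walter \cite{Wa} treated potentials with two bounded derivatives, and the second theorem of \cite{Ki} shows that the absolutely continuous spectrum covers the axis when $q$ and $q'$ are bounded and $q'$ is H\"older continuous. Following work of Sahbani \cite{Sa}, Christ and Kiselev \cite{CK} proved that the spectrum is then purely absolutely continuous, even if $q'$ is only Dini continuous. In the H\"older case we read this stronger conclusion off our substitution, without estimating any oscillatory integral.

\section{Decaying perturbations}

Throughout, $q$ is real, measurable and bounded. Thus $H_q$ is self-adjoint in $L^2(\mathbb R)$ and in the limit point case at both ends. Constants may depend on $q$, on $\lambda$ and on the solution considered. We write $X\asymp Y$ if $X/Y$ stays between two positive constants for large values of the variable. Differential equations are understood almost everywhere.

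As in \cite{Ki}, let $\Phi f(k)=\int e^{iky}f(y)\,dy$ be the Fourier transform on $L^2(\mathbb R)$, and for locally integrable $g$ put
\[
\mathcal M^+(g)=\Bigl\{k:\ \sup_{0<h<1}\frac1{2h}\int_0^h|g(k+t)+g(k-t)|\,dt<\infty\Bigr\}.
\]
This set contains the Lebesgue points of $g$, so its complement has measure zero. For $y>0$ define
\begin{equation}\label{f}
\varphi(y)=\frac{y^3}{6}-\int_0^y q(s^2/4)\,ds,\qquad
f(y)=y^{\frac16}\,q(y^2/4)\,e^{i\varphi(y)},
\end{equation}
and let $f(y)=0$ for $y\le0$. Under the hypothesis below, $f(y)=O(y^{-\frac12-2\epsilon})$, so $f\in L^2$.

\begin{theorem}\label{decay}
Let $|q(x)|\le C(1+x)^{-\frac13-\epsilon}$ for $x\ge0$, where $\epsilon>0$. Then the absolutely continuous part of $H_q$ has multiplicity one, and the whole real axis is an essential support for it. The singular part of the spectral measure gives zero weight to the set $S=\mathcal M^+(\Phi f)$.
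\end{theorem}

This is Theorem 1.1 of \cite{Ki}, written in a rescaled variable and with corrected constants in the definition of $S$. Remark 2 at the end of this section compares the two formulas and shows that a correction is necessary.

A nonzero solution $u$ of
\begin{equation}\label{eq}
-u''-xu+q(x)u=\lambda u
\end{equation}
is \emph{subordinate on the right} if $\|u\|_{L^2(0,N)}/\|\tilde u\|_{L^2(0,N)}\to0$ as $N\to\infty$ for every solution $\tilde u$ independent of $u$, and likewise on the left. We use the following theorem of Gilbert \cite{Gi,Gi2}, based on \cite{GP}, for Schr\"odinger operators that are limit point at both ends.
\begin{itemize}
\item[(i)] The singular part of the spectral measure is supported on the set of $\lambda$ for which some solution is subordinate on both sides.
\item[(ii)] The set of $\lambda$ for which at least one side has no subordinate solution is an essential support of the absolutely continuous part. This part has multiplicity one if a solution subordinate on the left exists for every $\lambda$.
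\end{itemize}
Since $-x+q(x)\to+\infty$ as $x\to-\infty$, for every $\lambda$ there is a solution that is square integrable, and hence subordinate, on the left. So Theorem \ref{decay} follows once we show that \emph{for $\lambda\in S$ no solution is subordinate on the right}.

Let $p>0$ and $m$ be real $C^1$ functions, defined for large $x$ and to be chosen later, with $p\asymp x^{1/2}$ and $m$ bounded. To a nonzero real solution $u$ of \eqref{eq} we attach the nowhere vanishing function
\[
\zeta=v+iw,\qquad v=p^{1/2}u,\quad w=p^{-1/2}(u'+mu).
\]
Put
\[
\mu=\frac{p'}{2p}-m,\qquad V=p^2-x-\lambda+q+m'-m^2 .
\]
Differentiation gives $v'=pw+\mu v$ and $w'=(V/p-p)v-\mu w$, that is,
\begin{equation}\label{zeta}
\zeta'=-ip\,\zeta+\frac{iV}{2p}\,(\zeta+\bar\zeta)+\mu\,\bar\zeta .
\end{equation}

\begin{lemma}\label{sub}
If $|\zeta|\asymp1$ for every nonzero real solution of \eqref{eq}, then no solution is subordinate on the right.
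\end{lemma}

\begin{proof}
The hypothesis says that $u^2+u'^2/x\asymp x^{-1/2}$. In particular $u^2=O(x^{-1/2})$ and $uu'=O(1)$, so by \eqref{eq}
\[
(uu'/x)'=u'^2/x-u^2+O(x^{-3/2}).
\]
Integrating, we get
\[
2\int_1^N u^2\,dx=\int_1^N(u^2+u'^2/x)\,dx+O(1)\asymp N^{1/2}.
\]
Taking real and imaginary parts, we see that the $L^2(0,N)$ norms of all nonzero solutions grow at the same rate.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{energy}
Let $A$ and $z$ be locally absolutely continuous complex functions on $[y_0,\infty)$, with $z$ nowhere zero, and let $a=-A'$. Suppose that
\[
z'=a\bar z+O(r|z|),\qquad \int_{y_0}^\infty\bigl(|a||A|^2+r\bigr)\,dy<\infty
\]
for some function $r\ge0$. Then $|z|\asymp1$.
\end{lemma}

\begin{proof}
The function $A$ is bounded, because $|(|A|^3)'|\le3|a||A|^2$. Set
\[
E=(1+2|A|^2)|z|^2+2\Re(\bar Az^2).
\]
Since $1-2|A|+2|A|^2\ge\frac12$, we have $\frac12|z|^2\le E\le C|z|^2$. Up to errors $O(r|z|^2)$,
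\begin{align*}
\bigl((1+2|A|^2)|z|^2\bigr)'&=2(1+2|A|^2)\Re(\bar az^2)-4\Re(\bar Aa)|z|^2,\\
\bigl(2\Re(\bar Az^2)\bigr)'&=-2\Re(\bar az^2)+4\Re(\bar Aa)|z|^2 .
\end{align*}
Adding the two lines gives
\[
E'=4|A|^2\Re(\bar az^2)+O(r|z|^2).
\]
Hence $|(\log E)'|\le C(|a||A|^2+r)$ is integrable, and $E\asymp1$.
\end{proof}

\begin{remark}
For small $A$, the form $E$ agrees up to $O(|A|^3|z|^2)$ with $|z+A\bar z|^2/(1-|A|^2)$, the squared length of $z$ after a normalized Harris--Lutz transformation. With the polynomial there is no transformed system to compute, and $A$ need not be small.
\end{remark}

The last lemma is a weak form of an estimate from \cite{Ki1}.

\begin{lemma}\label{fourier}
Let $f\in L^2(\mathbb R)$ vanish on $(-\infty,0)$, let $\lambda\in\mathcal M^+(\Phi f)$ and let $0<\delta<1$. Then
\[
F(y):=\int_0^y f(s)e^{i\lambda s}\,ds=O(y^\delta)\qquad(y\to\infty).
\]
\end{lemma}

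\begin{proof}
Let $G(t)=\Phi f(\lambda+t)+\Phi f(\lambda-t)$. By Parseval's formula on the interval $(-y,y)$,
\[
F(y)=\frac1\pi\int_0^\infty G(t)\,\frac{\sin yt}{t}\,dt .
\]
The range $t>1$ contributes at most $\|G\|_2$. For $t<1$ we use $|\sin yt|\le(yt)^\delta$ and the hypothesis $\int_0^h|G|\le Ch$. The range $2^{-j-1}<t<2^{-j}$ then contributes $O(y^\delta2^{-j\delta})$, and we sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Fix $\lambda\in S$ and choose
\[
p=\sqrt x+\frac{\lambda}{2\sqrt x},\qquad m=\frac1{4x}.
\]
Then $\mu=O(x^{-2})$ and $V=q+O(x^{-1})$, so $V/p=q/\sqrt x+O(x^{-3/2})$. In the variable $y=2\sqrt x$, for which $dx/dy=\sqrt x$, equation \eqref{zeta} reads
\[
\frac{d\zeta}{dy}=-\frac i2\Bigl(\frac{y^2}2-q(y^2/4)+\lambda\Bigr)\zeta+\frac i2\,q(y^2/4)\,\bar\zeta+O(y^{-2}|\zeta|).
\]
The expression in large parentheses is the derivative of $\varphi(y)+\lambda y$. Therefore $z=e^{i(\varphi(y)+\lambda y)/2}\zeta$ satisfies
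\begin{equation}\label{z}
\frac{dz}{dy}=a\bar z+O(y^{-2}|z|),\qquad a(y)=\frac i2\,y^{-\frac16}f(y)e^{i\lambda y}.
\end{equation}
Take $0<\delta<\min(\epsilon,\frac16)$. With $F$ as in Lemma \ref{fourier}, we have $a=\frac i2y^{-1/6}F'$. Hence
\[
A(y)=\frac i2\Bigl(-y^{-\frac16}F(y)+\frac16\int_y^\infty s^{-\frac76}F(s)\,ds\Bigr)
\]
satisfies $A'=-a$ and $A=O(y^{\delta-\frac16})$. Since $a=O(y^{-\frac23-2\epsilon})$, the product
\[
|a||A|^2=O\bigl(y^{-1-2(\epsilon-\delta)}\bigr)
\]
is integrable. Lemma \ref{energy} gives $|\zeta|=|z|\asymp1$, and by Lemma \ref{sub} no solution is subordinate on the right.
\end{proof}

\begin{remarks}
1. Lemma \ref{fourier} is needed only to identify the set $S$. Equation \eqref{z} holds for every $\lambda$. Write $a=b(y)e^{i\lambda y}$, where $b\in L^2(0,\infty)$ does not depend on $\lambda$, and take $A(y,\lambda)=\Phi b(\lambda)-\int_0^yb(s)e^{i\lambda s}\,ds$. By the theorems of Tonelli and Plancherel,
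\[
\int_{\mathbb R}\int_1^\infty|a||A|^2\,dy\,d\lambda
=2\pi\int_1^\infty|b(y)|\int_y^\infty|b(s)|^2\,ds\,dy
\le C\int_1^\infty y^{-1-6\epsilon}\,dy .
\]
So Lemma \ref{energy} applies for almost every $\lambda$, which already proves the first assertion of Theorem \ref{decay}.

\smallskip
2. Let $c=(\frac32)^{2/3}$. The substitution $y=2\sqrt c\,t$ shows that $\lambda\in S$ exactly when $2\sqrt c\,\lambda\in\mathcal M^+(\Phi f_1)$, where
\[
f_1(t)=\exp\Bigl(2it^3-i\int_0^{t^3}q(cs^{\frac23})\,c^{-1}s^{-\frac23}\,ds\Bigr)\,q(ct^2)\,t^{\frac16},\qquad t>0.
\]
The statement in the arXiv version of \cite{Ki} has $it^3$ in place of $2it^3$ and $c$ in place of $c^{-1}$, and it omits the dilation of $\lambda$. The factor $2$ does appear in the proof there, in formula (12).

The printed formula cannot be taken literally, as an example of von Neumann--Wigner type shows. Let
\[
u_0(x)=\operatorname{Ai}(-x),\qquad g(x)=1+\int_{-\infty}^xu_0^2,\qquad q=-2(\log g)''.
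\]
Then $u_0/g$ solves \eqref{eq} with $\lambda=0$, and $\int(u_0/g)^2=\int g'/g^2=1$. Thus $0$ is an eigenvalue. By the asymptotics of the Airy function, $q$ decays rapidly at $-\infty$, and
\[
q(x)=-2x^{-1/2}\cos(\tfrac43x^{3/2})+O(x^{-1})\qquad(x\to+\infty).
\]
The integral in the exponent is therefore a constant plus $O(1/t)$, and for $t\ge1$ the printed function equals $Ct^{-5/6}(e^{3it^3}+e^{-it^3})+O(t^{-11/6})$. An integration by parts shows that its Fourier integral converges locally uniformly. So its Fourier transform is continuous, and the printed set is all of $\mathbb R$, in spite of the eigenvalue.
\end{remarks}

\section{Smooth perturbations}

If $q$ has two bounded derivatives, the classical choice $p=(x+\lambda-q)^{1/2}$, $m=p'/2p$ makes the last two coefficients in \eqref{zeta} integrable. With less smoothness we keep $p$, and in $m$ we replace $q'$ by a difference quotient over the local wavelength $x^{-1/2}$. Differences at this scale also appear in \cite{Ki,CK}, where they are used inside oscillatory integrals. The following result contains Theorem 2.1 of \cite{Ki} and is a special case of Theorem 1.6 of \cite{CK}.

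\begin{theorem}\label{smooth}
Let $q$ be bounded. Suppose that on $[0,\infty)$ it has a bounded derivative with $|q'(x)-q'(y)|\le C|x-y|^\alpha$ for some $\alpha>0$. Then the spectrum of $H_q$ is purely absolutely continuous, has multiplicity one, and covers the real axis.
\end{theorem}

\begin{proof}
Since $q'$ is bounded, we may assume that $\alpha\le1$. Fix any real $\lambda$, and for large $x$ put $h=x^{-1/2}$ and
\[
p=\sqrt{x+\lambda-q},\qquad D=\frac{q(x+h)-q(x)}h,\qquad m=\frac{1-D}{4x}.
\]
The mean value theorem gives $D=q'+O(h^\alpha)$, and
\[
D'=\frac{q'(x+h)-q'(x)}h+\frac{h'}h\bigl(q'(x+h)-D\bigr)=O(h^{\alpha-1}).
\]
As $p'/2p=(1-q')/(4x)+O(x^{-2})$, it follows that
\[
\mu=O(x^{-1-\frac\alpha2}),\qquad \frac Vp=\frac{m'-m^2}p=O(x^{-1-\frac\alpha2}).
\]
By \eqref{zeta}, $|(\log|\zeta|)'|\le|V|/p+|\mu|$, which is integrable. Hence $|\zeta|\asymp1$. By Lemma \ref{sub} there is no solution subordinate on the right for any $\lambda$, and (i) and (ii) complete the proof.
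\end{proof}

\end{document}
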